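\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,natbib,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{asmA}{Assumption A}
\newtheorem*{asmS}{Assumption S}
\newtheorem*{asmE}{Assumption E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{SPONTANEOUS CARTELS:\\ Q-LEARNING ON FINE GRIDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine what independent, memoryless Q-learning algorithms play when their action grid is fine and they seldom experiment. In symmetric games with Lipschitz payoffs and gains from cooperation, they maximize the payoff of the worst-off player. This holds for any number of players, any learning rate and any discount factor, including zero. The algorithms may start from optimistic random estimates or from a single trial of each action. In differentiated price competition they therefore charge the monopoly price, and in keyword auctions they divide the market. In asymmetric Cournot markets, optimistic algorithms with arbitrary and different parameters reach the firms' Pareto frontier. The proofs rest on a fluid limit in which the number of actions grows and the learning rate stays fixed.

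\medskip
\noindent\textbf{Keywords:} Q-learning, Algorithmic Collusion, Satisficing\\
\noindent\textbf{JEL Classification Codes:} C73, D43, D83, L41
\end{abstract}

\section{Introduction}

Many firms now leave their prices and bids to software that learns by trial and error. In simulations, such software often earns far more than competitive profits, even when it cannot observe its rivals or condition on the past (\citealp{WK}; \citealp{AFP}). \citet{BM} trace this to a correlation among the algorithms' estimates, which they name spontaneous coupling. They establish partial cooperation in the fluid approximation of a two-action game, played by two algorithms with identical estimates. Their analysis leaves three questions for competition policy. Does the effect survive with many firms, many prices and independent estimates? How high do prices go? Which collusive arrangement is chosen?

This paper answers these questions for fine action grids. We consider $n$ ordinary Q-learners, each with $K$ actions, whose profits are subject to bounded shocks that may be arbitrarily small. Our main result is that in a symmetric game they play the profiles that solve
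\[
\max_{a}\ \min_i\ r_i(a),
\]
where $r_i$ is the payoff of player $i$. More precisely, for each tolerance there is a constant $C$ with the following property. However large $T$ is, with probability tending to one as $K\to\infty$, at most $CK$ of the first $TK$ periods miss this optimum by more than the tolerance. The optimum need not be an equilibrium, and the gain from deviating plays no role. Nor does the selected outcome depend on the learning rate or the discount factor.

The difficulty is that coordination takes place when several estimates are nearly tied. The usual approximation, which sends the learning rate to zero, is discontinuous at exactly those points. We keep the learning rate fixed and let the table grow instead. The table as a whole then moves slowly, while play remains random and fast, and both can be described in the limit.

We apply the result to the two anticompetitive practices studied by \citet{BM}. Under logit demand, any number of firms charge the price that a monopolist owning all of them would charge. In keyword auctions, two identical advertisers take one keyword each, although bidding on both is dominant. A further theorem dispenses with symmetry in quantity competition.

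The order of limits is part of the result. The grid is refined first, the exploration rate vanishes with it at any speed, and the horizon is an arbitrary multiple of the learning time $K$. We do not characterize the infinite-horizon limit on a fixed grid.

\subsection{Intuition}

Call the lowest level that an algorithm's largest estimate has reached so far its \emph{floor}. Apart from experiments, every action that is not in use has an estimate below the floor. The algorithm keeps its current action until that action's estimate falls through the floor, and then moves to the next entry in the table. On a fine grid this entry lies at a distance of order $1/K$, and the action it belongs to is effectively random. Section~\ref{sec:model} shows that Q-learning therefore behaves like a satisficing rule. The floor is an aspiration level, disappointment triggers a random search, and each search lowers the aspiration slightly.

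In Section~\ref{sec:sym} we follow the floors as they fall. While they are high, every profile disappoints someone. A firm that profits by undercutting cannot keep its gain, because its victims keep searching until they disturb it. The search slows down only when the floors approach a level that some profile can deliver to everyone at once. In a symmetric game the floors fall together, so this level is the largest attainable minimum payoff. Competitive profiles would become acceptable only at lower floors, which are not reached. Section~\ref{sec:asym} treats floors that fall at different speeds, and Sections~\ref{sec:price} and~\ref{sec:split} contain the applications.

\subsection{Literature Review}

Computational evidence of collusion by Q-learners includes \citet{WK}, \citet{CCDP} and \citet{AFP}. The last paper finds prices close to monopoly for myopic algorithms that update only the action played. We study that updating rule, which in the myopic case is also the assessment model of \citet{SV}.

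The closest theoretical papers are \citet{BM} and \citet{Lambin}. Lambin approximates learning by a phase of random play followed by a greedy phase, and derives supra-competitive outcomes. Our trial start has the same two phases. \citet{XZ} show, for two-player Bertrand-style games, that without exploration every symmetric profile can be played forever. They also show that on a fixed grid only the Nash equilibrium is stochastically stable; see also \citet{Dol}. Our result identifies the outcome that learning reaches in the first place. It concerns a different limit and is compatible with theirs.

For algorithms with memory, \citet{BDCG} and \citet{LXZ} prove cooperation results in the Prisoner's Dilemma. \citet{AMPP} and \citet{CGL} treat larger games, and obtain collusion from suitable tables. To our knowledge, no earlier result derives the monopoly outcome for Q-learners with many firms and many prices from independent random starting values.

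Efficient outcomes are known for rules built around aspirations or payoff-dependent experimentation (\citealp{KMRV}; \citealp{MYP}). The idea that high and slowly falling aspirations lead to the Pareto frontier appears in \citet{SG}. \citet{WW} obtain a max--min selection among equilibria for a belief-testing rule. We show that an aspiration mechanism is already present in unmodified Q-learning.

Two of our tools come from earlier work. Averaging through occupation measures follows \citet{Kurtz}. The device of letting dissatisfied players copy other players in a symmetric game is due to \citet{YAY}.

\section{Model}\label{sec:model}

\subsection{Q-learning on a Grid}

There are $n\ge2$ players. Each has the action set $A=[0,1]^D$, with the supremum norm, and a payoff function $r_i:A^n\to\mathbb R$. The algorithms choose from a uniform grid of $K$ points in $A$. In period $k=0,1,\dots$ the profile $a(k)$ is played, and player $i$ earns the profit $r_i(a(k))+\xi_i(k)$.

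\begin{asmA}
The functions $r_i$ are Lipschitz. The shocks $\xi_i(k)$ are independent, with a common density $h$ that is Lipschitz on $\mathbb R$ and positive exactly on a bounded interval $(0,s)$. For some $M$, $\Prob(\xi<x)\ge x^M$ for all small $x>0$.
\end{asmA}

Assumption A is in force throughout. A triangular density of any width satisfies it. Placing the lower end of the support at zero is a normalization.

Player $i$ keeps an estimate $Q_{i,a}$ for each grid action $a$. With probability $1-\varepsilon_K$ she plays her \emph{greedy} action, the one with the largest estimate. Otherwise she \emph{experiments} with a uniformly random action. These randomizations are independent. We assume $\varepsilon_K\to0$, and allow $\varepsilon_K=0$. Only the action played is updated:
\[
Q_{i,a}\leftarrow(1-\alpha_i)Q_{i,a}+\alpha_i\Big[r_i(a(k))+\xi_i(k)+\gamma_i\max_bQ_{i,b}\Big],
\qquad \alpha_i\in(0,1),\ \gamma_i\in[0,1).
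\]
We work with the normalized entries $q_{i,a}=(1-\gamma_i)Q_{i,a}$ and put $\lambda_i=\alpha_i(1-\gamma_i)$. An update places weight $\lambda_i$ on the current profit and weight $1-\lambda_i$ on existing entries. For the greedy action it reads $q\leftarrow(1-\lambda_i)q+\lambda_i(r_i+\xi_i)$.

We consider two ways of filling the tables before period $0$.

\begin{itemize}
\item \emph{Optimistic start.} All entries are independent. Those of player $i$ have a density $g_i$ that is Lipschitz on $\mathbb R$ and positive exactly on a bounded interval $(\underline x_i,\bar x_i)$, where $\bar x_i>\max r_i+s$. We put $\rho_i^0(a,x)=g_i(x)$.
\item \emph{Trial start.} During $K$ preliminary periods, each player tries each action once, in an independent uniformly random order. She sets $q_{i,a}$ equal to the profit observed. We put $\bar x_i=\max r_i+s$ and $\rho^0_i(a,x)=\int h(x-r_i(a,a_{-i}))\,da_{-i}$.
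\end{itemize}

In both cases $\rho_i^0(a,\cdot)$ is the limiting density of the initial entries near action $a$. All entries and profits of player $i$ stay in a compact interval $J_i$ with upper endpoint $\bar x_i$. Let $B$ be the largest length of these intervals.

\begin{definition}
Play \emph{abandons} a set $E\subset A^n$ if there is a constant $C$ such that, for every $T>0$,
\[
\lim_{K\to\infty}\Prob\Big(\#\{k<TK:\ a(k)\in E\}\le CK\Big)=1 .
\]
\end{definition}

The constant does not depend on $T$, so the share of periods spent in $E$ is at most $C/T$.

\subsection{Approximation in Continuous Time}

The \emph{floor} and the \emph{lead} of player $i$ are
\[
F_i(k)=\min_{j\le k}\max_aq_{i,a}(j),\qquad \ell_i(k)=\max_aq_{i,a}(k)-F_i(k).
\]
Let $Z(k)\in(A\times[0,B])^n$ list the greedy actions and the leads. We compare $Z$ with a Markov chain in which the floors are frozen.

\begin{definition}
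Fix floors $f_i\in J_i$ and probability measures $\mu_i$ on $A$. The \emph{search chain} $P_{f,\mu}$ moves from the state $z=(a_i,\ell_i)_i$ as follows. Each player computes the new value
\[
y_i=(1-\lambda_i)(f_i+\ell_i)+\lambda_i\big(r_i(a)+\xi_i\big).
\]
If $y_i\ge f_i$, she keeps $a_i$ and her lead becomes $y_i-f_i$. Otherwise she \emph{draws}: she takes an independent action with law $\mu_i$, and her lead becomes zero.
\end{definition}

Write $H_i(\cdot\mid z,f)$ for the density of $y_i$. Given a path of floors $f(t)$ and a path of distributions $\Gamma_t$ over states, define for $U\subset A$
\begin{equation}\label{eq:rho}
\rho_i(U,x,t)=\int_U\rho^0_i(a,x)\,da+\int_0^t\!\!\int\mathbf 1\{a_i\in U\}\,H_i(x\mid z,f(u))\,\Gamma_u(dz)\,du .
\end{equation}
This is the density, at level $x$, of all values written for actions in $U$ up to time $t$. Let $\cT$ be the set of times $t\in(0,T]$ at which $\rho_i(A,f_i(t),t)>0$ for every $i$. For $t\in\cT$ put
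\[
\mu_i(t)=\frac{\rho_i(\cdot,f_i(t),t)}{\rho_i(A,f_i(t),t)},\qquad P_t=P_{f(t),\mu(t)} .
\]

\begin{theorem}\label{thm:fluid}
Fix $T$. Every sequence $K\to\infty$ has a subsequence along which the following holds almost surely. Suppose that, along a further subsequence,
\[
F_i(\lfloor Kt\rfloor)\to f_i(t)\ \text{ for all $i$ and $t$},\qquad
\frac1K\sum_{k<TK}\delta_{(k/K,\,Z(k))}\to dt\otimes\Gamma_t\ \text{ weakly}.
\]
Then
\begin{equation}\label{eq:mass}
\int_{-\infty}^{f_i(t)}\rho_i(A,x,t)\,dx=1\qquad\text{for all $i$ and all }t\in(0,T],
\end{equation}
and $\Gamma_t$ is invariant for $P_t$ at almost every $t\in\cT$.
\end{theorem}

We call such a limit $(f,\Gamma)$ a \emph{fluid path}. Convergent subsequences always exist, because the floors are monotone and the state space is compact. Equation \eqref{eq:mass} says that the values below the floor make up essentially the whole table. The proof is in Appendix~\ref{app:fluid}.

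\section{Q-learning in Symmetric Games}\label{sec:sym}

\subsection{Theoretical Results}

The game is \emph{symmetric} if $r_i(a)=r(a_i;a_{-i})$, where $r$ does not depend on the order of the rivals. Let $\underline r(a)$ and $\bar r(a)$ be the worst and the best payoff of action $a$. The \emph{egalitarian value} of the game is
\[
v^*=\max_{a\in A^n}\min_ir_i(a).
\]

\begin{asmS}\leavevmode
\begin{enumerate}
\item[(i)] The game is symmetric. The players have a common $\lambda$ and, under an optimistic start, a common density $g$.
\item[(ii)] No action guarantees the egalitarian value: $\underline r(a)<v^*$ for every $a\in A$.
\item[(iii)] Under an optimistic start, $\underline x<(1-\lambda)\bar x+\lambda\min r$. Under a trial start, no player receives $\max r$ at a profile in which every action maximizes $\bar r$.
\end{enumerate}
\end{asmS}

Part (i) concerns parameters only. The realized tables, shocks and experiments differ across players. Part (ii) says that there are gains from cooperation. For an optimistic start, part (iii) asks that the initial entries be spread over more than one update step; they may all exceed every feasible profit. For a trial start, it says that players who all aim at the highest payoff in the game do not obtain it.

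\begin{theorem}\label{thm:main}
Under Assumption S, for every $\eta>0$, play abandons the set
\[
\big\{a\in A^n:\ \min_ir_i(a)\le v^*-\eta\big\}.
\]
\end{theorem}

The theorem requires no concavity, monotonicity or uniqueness. The optimal profiles may be asymmetric and may consist of strictly dominated actions.

\subsection{Sketch of the Proofs}

The proof, given in Appendix~\ref{app:main}, has four steps.

First, the search chain is ergodic at any common floor $f>v^*$. At every profile some player earns less than $f$, and so does everyone who uses the same action. With positive probability this group draws simultaneously and lands near another player's action. After at most $n-1$ such mergers all players use nearly the same action. All are then disappointed, and all draw at once.

Second, the floors remain equal. Ergodicity makes the invariant distribution Lipschitz in the parameters of the chain, so Gronwall's inequality applies to the differences between the players' tables.

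Third, the common floor never reaches $v^*$. Suppose no player earns much less than her floor. Then a draw requires a long run of unusually bad shocks, and the wait grows faster than any power of the inverse shortfall. A comparison across $n+1$ scales shows that such profiles are found much faster than they are left. Hence, near $v^*$, the frequency of draws is at most $f-v^*$, and the floor approaches $v^*$ at most exponentially fast.

Finally, a period in which someone earns much less than her floor is likely to push an entry well below the floor. A table with $K$ entries in a bounded interval can absorb only $O(K)$ such events.

\subsection{Interpretation}

The algorithms neither monitor nor threaten one another. Each of them retains an action exactly as long as it keeps up with the best entry left in the table. What protects a firm from exploitation is that its search eventually disturbs every rival, including those who are content.

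Optimism need not be programmed. Under a trial start, each entry is an unbiased estimate of profit against random rivals. The greedy rule then works down from the luckiest of these estimates, and this supplies the high initial aspiration.

Two consequences of Theorem~\ref{thm:main} help to place it. Since it holds for every sequence $\varepsilon_K\to0$, for given $\eta$ and $T$ its bound holds with probability close to one for every sufficiently small fixed exploration rate and all large $K$. It also gives an infinite-horizon statement for algorithms that are retrained. Suppose all players discard their tables and repeat the trial every $(T+1)K$ periods. The cycles are independent and identically distributed. By the law of large numbers, the long-run frequency of periods with $\min_ir_i\le v^*-\eta$ is almost surely at most $(C+1)/(T+1)+o(1)$ as $K\to\infty$.

\section{Asymmetric Markets}\label{sec:asym}

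When payoffs or algorithms differ, the floors need not fall together. Efficiency survives if a searching player can disturb everyone who remains in the market.

\begin{asmE}
Each player $i$ has an \emph{exit} action $e_i$ and a \emph{flooding} action $e_i'\ne e_i$ with the following properties.
\begin{enumerate}
\item[(i)] Exit pays zero and harms nobody: for all $a$, $r_i(e_i,a_{-i})=0$ and $r_j(e_i,a_{-i})\ge r_j(a)$ for $j\ne i$.
\item[(ii)] If some player floods, every player who does not exit has a negative payoff.
\end{enumerate}
\end{asmE}

The leading example is Cournot competition, $r_i(a)=a_i\big(p(\sum_ja_j)-c_i\big)$. The inverse demand $p$ can be any nonincreasing Lipschitz function, and the costs can be any numbers above $p(1)$.

\begin{theorem}\label{thm:asym}
Let Assumption E hold, and let the players use optimistic starts with $\underline x_i<0$. The parameters $\alpha_i$, $\gamma_i$ and $g_i$ may differ across players. Then, for every $\eta>0$, play abandons the set
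\[
\big\{a\in A^n:\ \text{some }a'\in A^n\text{ has }r_i(a')\ge r_i(a)+\eta\text{ for all }i\big\}.
\]
\end{theorem}

Thus the firms reach their weak Pareto frontier among pure profiles. The theorem does not say how they divide the gains. The proof is in Appendix~\ref{app:asym}.

\section{Application: Price Fixing}\label{sec:price}

Let $n$ symmetric firms choose prices from an interval $[\underline p,\bar p]$. Suppose each firm's payoff is strictly increasing in every rival's price. Suppose also that $u(p)=r(p;p,\dots,p)$ has a unique maximizer $p^M>\underline p$, and that $\bar p$ is not a best reply when all rivals charge $\bar p$.

\begin{corollary}\label{cor:price}
Let the firms share a learning rate and a discount factor. Let them use a trial start, or a common optimistic start satisfying S(iii). Then, for every $\eta>0$, play abandons the profiles in which some price differs from $p^M$ by at least $\eta$.
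\end{corollary}

\begin{proof}
A firm that charges the highest price $p$ of a profile earns at most $u(p)$, and strictly less unless all prices are equal. Hence $v^*=u(p^M)$, and $(p^M,\dots,p^M)$ is the only profile that attains it. For $p>\underline p$ we have $\underline r(p)<u(p)\le v^*$, and $\underline r(\underline p)=u(\underline p)<v^*$. This gives S(ii). A firm earns $\max r$ only if its rivals charge $\bar p$, and $\bar p$ does not maximize $\bar r$. This gives S(iii) for the trial start. The claim follows from Theorem~\ref{thm:main} and compactness.
\end{proof}

The corollary covers the logit demand used by \citet{CCDP},
\[
r_i=(p_i-c)\,\frac{e^{(v-p_i)/\sigma}}{1+\sum_je^{(v-p_j)/\sigma}},
\]
on any interval above cost that contains the monopoly price in its interior. Indeed, $u$ is strictly log-concave, and at $\bar p$ the own-price derivative is smaller than $u'(\bar p)<0$. In their baseline duopoly the Nash price is about $1.47$ and the monopoly price is about $1.92$. On a fine grid, memoryless and myopic algorithms charge the latter. With any fixed number of additional firms they still charge the monopoly price of the enlarged market, although the grid may have to be finer.

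\section{Application: Market Division}\label{sec:split}

Consider a symmetric variant of the keyword auctions in \citet{BM}. There are two advertisers and two identical keywords. Values are independent and uniform on $[1,2]$, and each impression is sold in a second-price auction with reserve price $1$. An advertiser's expected surplus is $1/2$ if she bids alone and $1/6$ if her rival also bids.

Advertiser $i$ chooses the rate $a_{im}\in[0,1]$ at which she enters auctions for keyword $m$, independently of her rival $j$. Her profit is
\[
r_i(a)=\sum_{m=1}^2a_{im}\Big(\frac12-\frac{a_{jm}}3\Big)
\]
plus a shock as in Assumption A. Full participation is strictly dominant and gives each advertiser $1/3$.

\begin{corollary}
Let the algorithms be as in Corollary~\ref{cor:price}. For every $\eta>0$, play abandons the profiles at distance at least $\eta$ from both $((1,0),(0,1))$ and $((0,1),(1,0))$.
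\end{corollary}

\begin{proof}
The joint surplus from a keyword is $1/2$ if exactly one advertiser enters, $1/3$ if both do, and $0$ otherwise. Its expectation equals $1/2$ only if one of them always enters and the other never does. Hence $v^*=1/2$, and it is attained exactly at the two stated profiles. Part S(ii) holds because $\underline r\le1/3$. The only maximizer of $\bar r$ is full participation, which earns $1/3<1=\max r$ against itself. So S(iii) holds, and Theorem~\ref{thm:main} applies.
\end{proof}

Nothing in this market suggests who should take which keyword. The algorithms break the symmetry themselves.

\section{Conclusion}

On fine grids, independent Q-learners attain the cartel outcome without patience, memory, or identical estimates. The number of actions, usually treated as a numerical detail, is enough to turn the table into a slowly falling aspiration level.

Several questions remain open. Our limit gives no bound on how fine the grid must be, and the requirement may grow quickly with the number of firms and the size of the shocks. We have not treated exploration rates that stay bounded away from zero as $T$ grows, nor algorithms that condition on past prices. Finally, the proofs use bounded shocks and continuous payoffs. They do not cover perfectly homogeneous goods, where sharing the market requires an exact tie in prices.

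\appendix

\section{Proof of Theorem~\ref{thm:fluid}}\label{app:fluid}

We consider the first $TK$ periods. Constants $C$ in this appendix may depend on $T$ and on the test functions. A random quantity is $o(K)$ if its ratio to $K$ tends to zero in probability. For a measure $\mu$ we write $\mu\varphi=\int\varphi\,d\mu$.

A period is \emph{quiet} if nobody experiments. All but $o(K)$ periods are quiet. A \emph{value} is a number written in a table, either initially or by an update. Initial values and values produced in quiet periods are \emph{ordinary}.

Conditional on the trial orders, if there are any, the initial values are independent, with densities that we denote by $g_{i,a}$. Conditional on the past, a value produced in a quiet period $k$ has density $H_i(\cdot\mid Z(k),F(k))$. All these densities are supported in $J_i$ and share a Lipschitz constant. Ties have probability zero.

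\paragraph{Step 1: Counting values.}
For continuous $\varphi:A\to\mathbb R$ put
\[
\rho_i^K(\varphi,x,k)=\frac1K\sum_a\varphi(a)g_{i,a}(x)+\frac1K\sum_{j<k,\ j\text{ quiet}}\varphi(a_i(j))\,H_i(x\mid Z(j),F(j)).
\]
This function is Lipschitz in $(x,k/K)$, uniformly in $K$. Its first term converges in probability to $\int\varphi(a)\rho_i^0(a,x)\,da$. For an optimistic start this is a Riemann sum. For a trial start, the rival profiles met by two different actions are within total variation $O(1/K)$ of an independent uniform pair, so the variance is $O(1/K)$.

Let $N_i(\varphi,x,k)$ be the sum of $\varphi$ over the actions of those ordinary values of player $i$ that were produced before period $k$ and lie below $x$. Its compensator is $K\int_{-\infty}^x\rho_i^K$. Apply Azuma's inequality, with a union bound over $k$ and over a grid of levels of mesh $1/K$. For $\varphi\ge0$, monotonicity in $x$ covers the other levels, and linearity covers general $\varphi$. With probability tending to one,
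\begin{equation}\label{eq:count}
\sup_{x,\ k\le TK}\Big|N_i(\varphi,x,k)-K\int_{-\infty}^x\rho_i^K(\varphi,x',k)\,dx'\Big|\le K^{3/5}.
\end{equation}

\paragraph{Step 2: Entries above the floor.}
Call an entry \emph{pending} if it is not greedy and is at least as large as the floor. There is none initially. Their number cannot rise in a quiet period, and rises by at most one in any other period. Hence all but $o(K)$ entries lie below the floor.

A value below the current floor has never been greedy. It is therefore still in the table, unless an experiment has overwritten it. It follows that
\begin{equation}\label{eq:table}
\sup_{k\le TK}|N_i(1,F_i(k),k)-K|=o(K).
\end{equation}

We also claim that a pending entry becomes greedy in only $o(K)$ quiet periods. Fix $d\in(0,1)$, and let $\Psi$ be the sum of $1+(q-\min J_i)/d$ over the pending entries $q$ of player $i$. A period that is not quiet raises $\Psi$ by at most $C/d$. In a quiet period $\Psi$ changes only if the highest pending entry, of value $x$, becomes greedy. The former greedy entry then has a value $y<x$, and it either becomes pending or lies below the floor. So $\Psi$ does not rise, and it falls by at least one unless $x-d<y<x$. In any period this last event has conditional probability at most $Cd$. The expected number of periods in question is thus at most $CK(\varepsilon_K/d+d)$. Let $K\to\infty$ and then $d\to0$.

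\paragraph{Step 3: Concealed values.}
Cut the real line into \emph{slabs}, half-open intervals of width $w=K^{-1/8}$. Write the density of each ordinary value as a step function, equal on each slab to the infimum of the density there, plus a remainder. The remainder has mass at most $Cw$. Generate the value from this mixture, and call it \emph{regular} if it comes from the step function. Given its slab, a regular value is uniform on that slab.

A regular value is \emph{concealed} if it is an initial value, or if its slab lies entirely below the floor at the start of the period that produces it. It stays concealed until its action becomes greedy or is chosen in an experiment.

Let $\cF_k$ record the following, up to the start of period $k$: the trial orders, the actions and experiments, which values are regular, their slabs, and the exact size of every value that is not concealed. Then $Z(k)$ and $F(k)$ are $\cF_k$-measurable. This record depends on a value that is still concealed only through the requirement that it has stayed below each greedy value since its creation. Each such requirement bounds one concealed value by a recorded number. Hence, given $\cF_k$, the concealed values are independent, and each is uniform on the part of its slab below its owner's floor.

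Let $I_i(k)$ be the part of the slab containing $F_i(k)$ that lies below $F_i(k)$. The \emph{deck} of player $i$ consists of her concealed values in $I_i(k)$. Let $\pi_i(k)$ be the empirical distribution of their actions, and let $b_i(k)$ be the action of the highest one. If the deck is empty, let $b_i(k)$ be a fixed action and $\pi_i(k)$ the mass at that action. Given $\cF_k$, the $b_i(k)$ are independent with laws $\pi_i(k)$, and they are independent of the shocks of period $k$.

Call a value \emph{exceptional} if it is not ordinary, is not regular, is produced in the slab that contains the floor, or is overwritten by an experiment. The expected number of exceptional values is at most $C(w+\varepsilon_K)K$, so their number is $o(K)$. Every value below the floor is concealed or exceptional.

\paragraph{Step 4: Comparison with the search chain.}
Define $\hat Z(k+1)$ by applying one step of the search chain to $Z(k)$, with floors $F(k)$, the shocks of period $k$, and the actions $b_i(k)$ as draws. Given $\cF_k$, its law is $P_{F(k),\pi(k)}(Z(k),\cdot)$. In a quiet period, $Z(k+1)=\hat Z(k+1)$ unless one of the following happens to some player.
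\begin{itemize}
\item A pending entry becomes greedy. By Step 2 this occurs $o(K)$ times.
\item The floor moves to a lower slab. This occurs at most $B/w+1$ times.
\item The floor falls within its slab to an exceptional value. This occurs at most once for each such value.
\end{itemize}
Therefore $Z(k+1)=\hat Z(k+1)$ in all but $o(K)$ periods. Outside the same $o(K)$ periods, every draw takes the highest value of a nonempty deck.

\paragraph{Step 5: Composition of the deck.}
Let $\mu_i^K(k)$ be the measure $\rho_i^K(\cdot,F_i(k),k)$ normalized to mass one, or any fixed probability measure if that measure vanishes. Fix $\varphi$ and put $\psi=\varphi-\mu_i^K(k)\varphi$. Then $\rho_i^K(\psi,F_i(k),k)=0$, so the Lipschitz bound gives
\[
\Big|K\int_{I_i(k)}\rho_i^K(\psi,x,k)\,dx\Big|\le CKw^2=CK^{3/4}.
\]
Suppose the floor is in slab $S$ and the deck has $m\ge1$ values. Let $e_S$ be the total number of exceptional values of player $i$ in $S$. Applying \eqref{eq:count} to $\varphi$ and to $1$ gives
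\[
|\pi_i(k)\varphi-\mu_i^K(k)\varphi|\le C\min\Big\{1,\frac{e_S+K^{3/4}}m\Big\}\le C\sqrt{\frac{e_S+K^{3/4}}m}.
\]
No concealed value is added to $S$ once the floor is in $S$. Hence successive draws from this deck occur at distinct sizes $m$. If there are $n_S$ such draws, their errors sum to at most $2C\sqrt{(e_S+K^{3/4})n_S}$. There are $O(K^{1/8})$ slabs, $\sum_Se_S=o(K)$ and $\sum_Sn_S\le TK+1$. By the Cauchy--Schwarz inequality, the sum over slabs is $o(K)$. Together with Step 4,
\[
\sum_{k<TK}\mathbf 1\{y_i(k)<F_i(k)\}\,|\pi_i(k)\varphi-\mu_i^K(k)\varphi|=o(K),
\]
where $y_i(k)$ is the new value used to define $\hat Z(k+1)$. The sum is at most $CK$, so its expectation is also $o(K)$. We may therefore replace the indicator by its conditional probability given $\cF_k$.

Now take a continuous product function $\Phi(z)=\prod_i\Phi_i(a_i,\ell_i)$, and put $\varphi_i=\Phi_i(\cdot,0)$. In one step of the search chain the players move independently. Hence, at $Z(k)$,
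\[
|P_{F(k),\pi(k)}\Phi-P_{F(k),\mu^K(k)}\Phi|\le C\sum_i\Prob\big(y_i(k)<F_i(k)\mid\cF_k\big)\,|\pi_i(k)\varphi_i-\mu_i^K(k)\varphi_i| .
\]
The terms $\Phi(Z(k+1))-\mathbb E[\Phi(Z(k+1))\mid\cF_k]$ are bounded martingale differences, and the terms $\Phi(Z(k+1))-\Phi(Z(k))$ telescope. Combining these facts with Step 4 yields
\begin{equation}\label{eq:avg}
\sup_{m\le TK}\Big|\sum_{k<m}\big(P_{F(k),\mu^K(k)}\Phi-\Phi\big)(Z(k))\Big|=o(K).
\end{equation}

\paragraph{Step 6: Passing to the limit.}
Fix countable families of functions $\varphi$ and product functions $\Phi$ whose spans are dense. Choose a subsequence along which the initial densities converge almost surely, and along which the errors in \eqref{eq:count}, \eqref{eq:table} and \eqref{eq:avg}, divided by $K$, vanish almost surely. Consider a limit $(f,\Gamma)$ as in the theorem.

The monotone functions $f_i$ have countably many jumps, and $H_i$ is continuous. So $\rho_i^K(\varphi,x,\lfloor Kt\rfloor)$ converges to the integral of $\varphi$ against \eqref{eq:rho}. By the Lipschitz bound, the convergence is uniform in $(x,t)$. Then \eqref{eq:count} and \eqref{eq:table} give \eqref{eq:mass}.

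By \eqref{eq:rho}, $\rho_i(\cdot,x,t)$ is Lipschitz in $(x,t)$ in total variation. The function $\int_{-\infty}^x\rho_i(A,x',t)\,dx'$ is continuous in $(x,t)$ and nondecreasing in $x$. It equals one at both $x=f_i(t)$ and $x=f_i(t-)$. Consequently,
\begin{equation}\label{eq:cont}
\text{$f_i$ is continuous at $t$ if $\rho_i(A,\cdot,t)$ is positive at $f_i(t)$ or at $f_i(t-)$.}
\end{equation}
In particular $\cT$ is open in $(0,T]$, and $f$ and $\mu$ are continuous on it.

On each compact interval in $\cT$, the floors and the integrals $\mu_i^K\varphi$ converge uniformly. Moreover $P_{f,\mu}\Phi(z)$ is jointly continuous in $(f,\mu,z)$, with the weak topology on $\mu$, because the shocks have densities. Thus \eqref{eq:avg} gives $\int\Gamma_t(P_t\Phi-\Phi)\,dt=0$ over every such interval. Hence $\Gamma_tP_t=\Gamma_t$ for almost every $t\in\cT$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

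\subsection{Properties of All Fluid Paths}

This subsection does not use symmetry. The density $\rho_i(A,\cdot,t)$ has total mass $1+t$. It vanishes above $\bar x_i$, because each $\rho_i^K$ does. The initial density has mass in every left neighborhood of $\bar x_i$. So \eqref{eq:mass} implies that $f_i(t)<\bar x_i$ for $t>0$, and that $f_i(0+)=\bar x_i$.

Write $\Prob_u$ for the law of the new values $y_i$ when the state has law $\Gamma_u$ and the floors are $f(u)$. Subtracting \eqref{eq:mass} at two times $t<t'$ gives
\begin{equation}\label{eq:flux}
\int_t^{t'}\Prob_u\big(y_i<f_i(t')\big)\,du=\int_{f_i(t')}^{f_i(t)}\rho_i(A,x,t)\,dx\le1 .
\end{equation}
The integrand on the left is at most $\Prob_u(y_i<f_i(u))$, the probability that player $i$ draws.

For $d>0$, let $L(d)$ be the smallest integer such that $(1-\lambda_i)^LB<(1-(1-\lambda_i)^L)d/2$ for all $i$. For $d\le1$ we have $L(d)\le C(1+\log(1/d))$. We use the following fact repeatedly.
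\begin{equation}\label{eq:knock}
\parbox{0.84\textwidth}{In the search chain, a player whose profit is at most $f_i-d/2$ in $L(d)$ consecutive periods draws in the last of them.}
\end{equation}
Indeed, by the choice of $L(d)$ she draws in one of these periods. Her lead is then zero, so she draws in each remaining period as well.

\begin{lemma}\label{lem:abandon}
Let $E\subset A^n$ be closed and let $\eta>0$. Suppose that for every $T$ and every fluid path, $\cT=(0,T]$, and that for all $t$ and all $a\in E$ some player has $r_i(a)\le f_i(t)-\eta$. Then play abandons $E$.
\end{lemma}

\begin{proof}
Let $L=L(\eta)$ and $\theta=\Prob(\xi<\eta/2)^L$. Start the chain $P_t$ at a state with $a\in E$, and take $i$ with $r_i(a)\le f_i(t)-\eta$. With probability $\theta$ her next $L$ shocks are below $\eta/2$. Someone then draws within $L$ periods, since otherwise the profile stays at $a$ and \eqref{eq:knock} applies.

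New values have densities at most $\|h\|_\infty/\min_j\lambda_j$. Choose $d>0$ with $nLd\,\|h\|_\infty/\min_j\lambda_j\le\theta/2$. With probability at least $\theta/2$, some player $j$ then produces a value below $f_j(t)-d$ within $L$ periods. By invariance, for almost every $t$,
\[
\frac\theta2\,\Gamma_t(a\in E)\le L\sum_j\Prob_t\big(y_j<f_j(t)-d\big).
\]
Cut $(0,T]$ into at most $B/d+1$ intervals, on each of which the continuous function $f_j$ falls by at most $d$. By \eqref{eq:flux}, the $j$-th probability integrates to at most one over each interval. Hence
\[
\int_0^T\Gamma_t(a\in E)\,dt\le C_0:=\frac{2nL}{\theta}\Big(\frac Bd+1\Big),
\]
and $C_0$ does not depend on $T$.

Suppose that along some sequence $K\to\infty$ the greedy profile is in $E$ for more than $(C_0+1)K$ of the first $TK$ periods, with probability bounded away from zero. Pass to the subsequence of Theorem~\ref{thm:fluid}. With positive probability the event occurs for infinitely many of its members. Since $E$ is closed, a limit along those members is a fluid path with $\int_0^T\Gamma_t(a\in E)\,dt\ge C_0+1$. This is a contradiction. The profile played differs from the greedy one in only $o(K)$ periods, so $C=C_0+2$ suffices.
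\end{proof}

\subsection{The Symmetric Search Chain}

Assumption S holds for the rest of this appendix. In this subsection all players have the same floor $f$ and the same draw distribution $\mu$. For $0<c\le1/2$, call $(f,\mu)$ \emph{$c$-rich} if there is a closed set $G\subset A$ with the following properties:
\begin{itemize}
\item $\mu(G)\ge c$;
\item every ball of radius $\varrho\le1$ centered in $G$ has $\mu$-measure at least $c\varrho^D$;
\item $\bar r(a)\le f-c$ for every $a\notin G$.
\end{itemize}
Let $\nu_\mu$ be the law of the state in which all leads are zero and the actions are independent with law $\mu$.

\begin{lemma}\label{lem:chain}
Let $(f,\mu)$ be $c$-rich, with $f>v^*$.
\begin{enumerate}
\item[(a)] There are $L$ and $\theta>0$ such that $P_{f,\mu}^L(z,\cdot)\ge\theta\nu_\mu$ for every state $z$.
\item[(b)] There is $\zeta_0>0$, depending only on $c$ and the model, with the following property. If $f-v^*<\zeta_0$, the stationary probability that someone draws in a given period is at most $f-v^*$.
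\end{enumerate}
\end{lemma}

\begin{proof}
Constants here depend only on $c$ and the model. Put $\zeta=\min\{f-v^*,c\}$. Let $\Lambda\ge1$ be a Lipschitz constant of the payoffs, and put $\varrho=\zeta/(4\Lambda)$.

We steer the chain by prescribing, in each period, that all shocks are below $\zeta/4$ and that each draw falls in a given set. That set is either $G$ or a ball of radius $\varrho$ centered in $G$. By Assumption A and richness, each period follows its prescription with conditional probability at least $\zeta^C$.

\emph{Preparation.} For $L(c)$ periods, let all draws fall in $G$. By \eqref{eq:knock}, every player with an action outside $G$ draws during this time. Afterwards all actions are in $G$. Take the resulting profile as the first \emph{target} $b\in G^n$. Call $f-r_i(b)$ the \emph{deficit} of player $i$.

\emph{A stage at scale $d\ge\zeta$.} Suppose the current profile is within $\varrho$ of the target $b$, and player $i$ has deficit at least $d$. Let $S=\{j:b_j=b_i\}$. By symmetry, all members of $S$ have the same deficit. For $L(d)$ periods, let every draw of each player $j$ fall within $\varrho$ of $b_j$. The profits of members of $S$ are then at most $f-d+\zeta/4+\zeta/4\le f-d/2$. By \eqref{eq:knock}, they all draw in the last period. We may prescribe those last draws differently, and so give the members of $S$ any new targets in $G$. If $S$ is not the set of all players, we give them the target of one player outside $S$. We call this a \emph{merger}. It reduces the number of distinct targets by one.

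(a) At every target, some deficit is at least $f-v^*\ge\zeta$. After the preparation, run $n$ stages at scale $\zeta$, merging whenever possible and otherwise keeping the target. In the last stage all players have the same target, so they all draw in its last period. Leave those draws unrestricted. This proves (a), with $L=L(c)+nL(\zeta)$.

(b) Now $\zeta=f-v^*<c$ is small. Let $a^*$ attain $v^*$. Since $\bar r(a_i^*)\ge v^*>f-c$, we have $a^*\in G^n$. Put
\[
\beta=\log(1/\zeta),\qquad\beta_j=\beta^{\,1-3^{-j}},\qquad d_j=e^{-\beta_j}\qquad(j=0,\dots,n+1).
\]
Then $\beta_0=1$ and $\zeta<d_{n+1}<\dots<d_1$, and $d_1\to0$ as $\zeta\to0$.

\emph{Reaching small deficits.} After the preparation, proceed as follows for $j=1,2,\dots$. If all deficits at the target are below $d_j$, stop with index $j$. Otherwise run a stage at scale $d_j$. End it with a merger if one is possible, and with the new target $a^*$ if not.

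There are at most $n-1$ mergers, and the deficits at $a^*$ are at most $\zeta$. So the procedure stops with an index $j\le n+1$, after at most $m_j=\lceil C\beta_{j-1}\rceil$ periods. Once the choices in each stage are fixed by a rule, the index is determined by the first target. One of the $n+1$ indices has probability at least $1/(n+1)$ conditional on the preparation. Hence each state $z$ has an index $j=j(z)$ with the following property. With probability at least $\exp(-C\beta\beta_{j-1})$, the chain started at $z$ reaches within $m_j$ periods a profile $a$ with $r_i(a)\ge f-2d_j$ for all $i$.

\emph{Staying there.} Suppose $r_i(a)\ge f-2d$ for all $i$, with $d$ small. Suppose also that the first subsequent draw occurs in period $m$ and is made by player $i$. Her initial lead is nonnegative, so
\[
\sum_{k=0}^{m-1}\lambda(1-\lambda)^k\xi_i(m-k)<2d .
\]
Let $R$ be the largest integer with $(1-\lambda)^R\ge\sqrt d$. The last $\min\{m,R\}$ shocks must each be below $2\sqrt d/\lambda$. For small $d$, each of these events has probability at most $d^{1/3}$. So the probability of a draw within $N$ periods is at most
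\[
n\sum_{m\ge1}d^{m/3}+nNd^{R/3}.
\]
Since $R$ is of order $\log(1/d)$, this is at most $1/2$ for $N=N(d):=\lceil\exp(c'\log^2(1/d))\rceil$, with a suitable $c'>0$ and all small $d$.

\emph{Frequency of draws.} Consider the stationary chain. Let $\kappa_j$ be the probability that someone draws in period $0$ and the resulting state has index $j$. Given this event, with probability at least $\frac12\exp(-C\beta\beta_{j-1})$, one of the periods $0,\dots,m_j$ contains a draw that is followed by $N(d_j)$ periods without draws. Periods with this property are more than $N(d_j)$ apart, so each period has it with probability at most $1/N(d_j)$. Therefore
\[
\sum_{j=1}^{n+1}\kappa_j\le\sum_{j=1}^{n+1}2(m_j+1)\exp\big(C\beta\beta_{j-1}-c'\beta_j^2\big).
\]
Here $\beta\beta_{j-1}=\beta^{2-3\cdot3^{-j}}$, while $\beta_j^2=\beta^{2-2\cdot3^{-j}}\ge\beta^{4/3}$. For large $\beta$ the sum is thus at most $e^{-\beta}=\zeta$.
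\end{proof}

\subsection{The Floors Stay Equal and Above the Egalitarian Value}

Fix a fluid path. Call a time $t$ \emph{symmetric} if $f_i(t)$ and $\rho_i(\cdot,\cdot,t)$ do not depend on $i$. At such times we drop the index.

\begin{lemma}\label{lem:rich}
Let $0<\tau\le T$. Suppose every $t\in(0,\tau)$ is symmetric and has $f(t)>v^*$. Then $\tau$ is symmetric and $(0,\tau]\subset\cT$. Moreover, for some $c>0$, the pair $(f(t),\mu(t))$ is $c$-rich for all $t\le\tau$ close to $\tau$.
\end{lemma}

\begin{proof}
By continuity, the densities $\rho_i$ agree at $\tau$. They are bounded above on $[0,T]$. In view of \eqref{eq:cont}, it remains to bound them below near the floor.

\emph{Trial start.} The function $\rho^0$ is continuous. Because $A^{n-1}$ is connected, $\rho^0(a,x)>0$ exactly when $\underline r(a)<x<\bar r(a)+s$. By S(ii), $\int\rho^0(a,x)\,da>0$ for all $x\in[v^*,\bar x)$. Hence $(0,\tau]\subset\cT$, and $f_i(\tau)=f(\tau-)=:x^*$ for all $i$.

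Let $\delta=\min\{s,\bar x-x^*\}/2$ and $G=\{a:\bar r(a)+s\ge x^*+\delta\}$. This set is compact and has nonempty interior. The function $\rho^0$ is bounded away from zero on a neighborhood of $G\times\{x^*\}$. Outside $G$ we have $\bar r<x^*-s/2$. This gives richness.

\emph{Optimistic start.} Call $t$ \emph{full} if $\rho(\cdot,f(t),t)$ is at least a positive multiple of Lebesgue measure. At a full time the pair is rich, with $G=A$. All small times are full, because $f(t)\in(\underline x,\bar x)$.

Suppose all times in $(0,u)$ are full, where $u\le\tau$. Then $f$ is continuous on $(0,u)$. By Lemma~\ref{lem:chain}(a), for almost every $t<u$, $\Gamma_t$ is at least a positive multiple of Lebesgue measure on the states with zero leads. Let $\theta(t)\in(0,1]$ be the largest such multiple. By \eqref{eq:rho}, $\rho(da,x,t)\ge m(a,x,t)\,da$, where
\[
m(a,x,t)=g(x)+\int_0^{\min\{t,u\}}\frac{\theta(t')}\lambda\int_{A^{n-1}}h\Big(\frac{x-(1-\lambda)f(t')}\lambda-r(a;b)\Big)\,db\,dt' .
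\]
The function $m$ is continuous. We claim that $m(a,x^*,u)>0$ for every $a$, where $x^*=f(u-)\in[v^*,\bar x)$.

If $x^*>\underline x$, then $g(x^*)>0$. Otherwise put $x'=(x^*-\lambda\underline r(a))/(1-\lambda)$. Then $x'>x^*$ by S(ii), and $x'<\bar x$ by S(iii). So $f(t')$ lies just below $x'$ on a nonempty open set of times $t'<u$. For these times, and for $b$ near a minimizer of $r(a;\cdot)$, the argument of $h$ is in $(0,s)$. This proves the claim.

By compactness and \eqref{eq:cont}, all times in $(0,\tau]$ close to $u$ are full, with a common constant. The largest such $u$ is therefore $\tau$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:sym}
On every fluid path, $\cT=(0,T]$, every time is symmetric, and $f(t)>v^*$ for all $t\in(0,T]$.
\end{lemma}

\begin{proof}
\emph{Small times.} Put $x(a)=\bar x$ under an optimistic start, and $x(a)=\bar r(a)+s$ under a trial start. This number bounds both the initial value and the profits of action $a$. There is $\delta>0$ such that
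\[
r_i(a)+s\le\bar x-\delta\ \text{ for all $i$, whenever }x(a_j)\ge\bar x-\delta\text{ for all }j.
\]
For an optimistic start this holds because $\bar x>\max r+s$. For a trial start it follows from S(iii) and compactness. Put $x_1=\bar x-\lambda\delta$. Shrink $\delta$ so that $x_1>v^*$ and $\int\rho^0(a,x)\,da>0$ on $(x_1,\bar x)$.

An action with $x(a)<\bar x-\delta$ starts below $x_1$, and every update leaves it at most $(1-\lambda)\bar x+\lambda x(a)<x_1$. So while all floors exceed $x_1$, all greedy actions have $x(a)\ge\bar x-\delta$. At such states every new value $y_i$ is at most $x_1$.

Choose $t_0>0$ with $f_i(t_0)>x_1$ for all $i$. Passing to the limit, $\Prob_t(y_i\le x_1)=1$ for all $i$ and almost every $t<t_0$. Hence $\rho_i$ equals the initial density above $x_1$, and \eqref{eq:mass} becomes
\[
\int_{f_i(t)}^{\bar x}\int_A\rho^0(a,x)\,da\,dx=t .
\]
So $f_i(t)$ and $\mu_i(t)$ do not depend on $i$. All players draw in every step, so $\Gamma_t=\nu_{\mu(t)}$ for almost every $t<t_0$. By \eqref{eq:rho}, all times in $(0,t_0)$ are symmetric.

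Let $\tau\le T$ be the largest time such that all $t\in(0,\tau)$ are symmetric and have $f(t)>v^*$. Lemma~\ref{lem:rich} applies to $\tau$.

\emph{The floor exceeds $v^*$ at $\tau$.} Suppose $f(\tau)=v^*$. The density $\rho(A,x,t)$ is at least some $c_1>0$ near $(v^*,\tau)$. For $t<\tau$ close to $\tau$, Lemma~\ref{lem:chain}(b) and \eqref{eq:flux} give
\[
c_1\big(f(t)-v^*\big)\le\int_t^\tau\big(f(u)-v^*\big)\,du\le(\tau-t)\big(f(t)-v^*\big).
\]
This is impossible when $\tau-t<c_1$. Hence $f(\tau)>v^*$.

\emph{Symmetry continues past $\tau$.} Suppose $\tau<T$, and consider times in a short interval to the right of $\tau$. They lie in $\cT$ and have $f_i(t)>v^*$. Norms below are total variation norms, with a supremum over states in the case of kernels. Put
\[
\Delta(t)=\max_{i,j}\sup_x\|\rho_i(\cdot,x,t)-\rho_j(\cdot,x,t)\| .
\]
The densities are Lipschitz and bounded below near the floors. So \eqref{eq:mass} gives
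\[
|f_i(t)-f_j(t)|+\|\mu_i(t)-\mu_j(t)\|\le C\Delta(t).
\]
Because $h$ is Lipschitz with bounded support, the kernel $P_{f,\mu}$ is Lipschitz in $(f,\mu)$. Take $L$ and $\theta$ from Lemma~\ref{lem:chain}(a) at time $\tau$. If the interval is short enough, $P_t^L$ contracts distances between probability measures by the factor $1-\theta/2$.

Let $\Gamma_t'$ and $P_t'$ be obtained from $\Gamma_t$ and $P_t$ by exchanging players $i$ and $j$. The game is symmetric, so $P_t'$ is the search chain with $(f_i,\mu_i)$ and $(f_j,\mu_j)$ exchanged. Thus $\|P_t-P_t'\|\le C\Delta(t)$. For almost every $t$, invariance gives
\[
\|\Gamma_t-\Gamma_t'\|=\|\Gamma_tP_t^L-\Gamma_t'(P_t')^L\|\le(1-\theta/2)\|\Gamma_t-\Gamma_t'\|+L\|P_t-P_t'\|,
\]
and so $\|\Gamma_t-\Gamma_t'\|\le C\Delta(t)$. Substituting in \eqref{eq:rho}, and using $\Delta(\tau)=0$, we obtain $\Delta(t)\le C\int_\tau^t\Delta(u)\,du$. By Gronwall's inequality, $\Delta$ vanishes on the interval. This contradicts the maximality of $\tau$. Hence $\tau=T$.
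\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
The set $E=\{a:\min_ir_i(a)\le v^*-\eta\}$ is closed. By Lemma~\ref{lem:sym}, it satisfies the hypotheses of Lemma~\ref{lem:abandon}. \qed

\section{Proof of Theorem~\ref{thm:asym}}\label{app:asym}

Fix a fluid path. As long as $f_i(t)>\underline x_i$ for all $i$, the initial densities ensure that $t\in\cT$ and that each $\mu_i(t)$ has full support. We use two facts at such times. By \eqref{eq:flux}, the floor $f_i$ is constant on any interval on which the stationary probability that $i$ draws is zero almost everywhere. By Poincar\'e recurrence, in a stationary chain the probability that a player draws in a given period and never again is zero.

\emph{The floors are nonnegative.} Suppose $f_i(t)<0$. When player $i$ draws, she has a positive probability of obtaining an action so close to $e_i$ that her payoff exceeds $f_i(t)$ whatever the others do. She then never draws again. So her stationary probability of drawing is zero. Thus $f_i$ is continuous, starts above zero, and is locally constant wherever it is negative. It therefore never becomes negative. Since $\underline x_i<0$, property \eqref{eq:cont} extends this argument to all of $(0,T]$. Hence $\cT=(0,T]$ and $f\ge0$ throughout.

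\emph{The floors are undominated.} Let $O$ be the open set of vectors $f$ for which some profile $a^*$ has $r_j(a^*)>f_j$ for all $j$. Suppose $f=f(t)\in O$, and suppose player $i$ draws in the stationary chain. Let $a_{-i}$ be the actions of the others after that period. Put
\[
b=(e_i',a_{-i}),\qquad S=\{j:r_j(b)<f_j\}.
\]
By E(ii) and $f\ge0$, we have $i\in S$. For the same reason, each $j\notin S$ is playing $e_j$ and has $f_j=0$. Her profit is never below her floor, so she never draws.

Let $d=\min_{j\in S}(f_j-r_j(b))>0$. The following events jointly have positive conditional probability. The new action of player $i$ is close to $e_i'$. During the next $L(d)$ periods, shocks are small and draws fall close to $b$, so that each $j\in S$ earns at most $f_j-d/2$. By \eqref{eq:knock}, all members of $S$ then draw in the last of these periods. Those last draws fall close to $a^*_S$.

By E(i), each $j\in S$ has $r_j(a_S^*,e_{-S})\ge r_j(a^*)>f_j$. The strict inequality persists nearby, so nobody ever draws again. Hence the stationary probability of a draw is zero whenever $f(t)\in O$. The path $f$ is continuous, starts outside the closure of $O$, and is locally constant in $O$. So it never enters $O$.

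\emph{Conclusion.} Let $E$ be the set in the theorem. It is closed, by compactness. Take $a\in E$ and a profile $a'$ with $r_i(a')\ge r_i(a)+\eta$ for all $i$. Since $f(t)\notin O$, some player has $f_i(t)\ge r_i(a')\ge r_i(a)+\eta$. Lemma~\ref{lem:abandon} completes the proof. \qed

\end{document}
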